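\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Frobenius-invariant classes and syntomic regulators]{A counting theorem for Frobenius-invariant classes and the syntomic regulators of the Hesse cubic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a counting theorem for de Rham classes that are fixed by the crystalline Frobenius at a positive proportion of primes. Over a base of any dimension, the atypical points of height at most $h$ and of arbitrary degree lie on a hypersurface whose degree is polynomial in $h$.
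We deduce that, in every one-parameter family of $K_2$-classes of curves with $d\log\xi\ne0$, only polynomially many algebraic fibers of height at most $h$ have a syntomic regulator that vanishes at a given positive proportion of primes. For the Hesse cubic curves the bound is $O(h^2)$.
We also obtain a polynomial bound for fibers with extra algebraic cycles.
\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be an odd prime, $W=W(\overline{\mathbb F}_p)$ and $K=W[1/p]$. A smooth projective curve $X$ over $W$ has a {\it syntomic regulator map} (\cite{Besser})
$$r_{\rm syn}\colon K_2(X)\to H^1_{\rm dR}(X_K/K).$$
Perrin-Riou's conjecture \cite{PR} relates it to special values of $p$-adic $L$-functions. Asakura \cite{As} computes the unit root coordinate of $r_{\rm syn}$ for hypergeometric curves by means of $p$-adic hypergeometric functions. Nemoto \cite{N} does so for the symbol $\xi_\alpha=6\{x,y\}$ on the Hesse cubic curve
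$$X_\alpha\colon\ x^3+y^3+1-3\alpha xy=0 .$$
Numerical evidence for the relation with $L$-values is given by Asakura and Chida \cite{AC} and by Rogers \cite{Ro}.

Such formulas test the non-vanishing of the regulator one prime at a time. They do not show that a given class has non-zero regulator for infinitely many primes. Even for Tate motives, results of this type are very recent. Matsusaka \cite{Ma} proves that one of two finite zeta values is non-zero, and Bachmann \cite{Ba} proves that there are infinitely many non-Wolstenholme and non-Wieferich primes. We know of no published result of this type for $K_2$ of a curve of positive genus.

We approach the problem through a general counting theorem. Let $S$ be an open subset of $\bA^d$, and consider an integrable system of differential equations on $S$ whose solutions are sections of $\E=S\times\bA^r$. Suppose that it has a {\it uniform Frobenius structure} (Definition \ref{def:F}), as Gauss-Manin connections do. For $y=(\alpha,x)\in\E(\Qb)$, let $n(y)$ be the transcendence degree over $\Qb(S)$ of the solution through $y$. Let $Y\subset\E$ be a closed subvariety over $\Q$ of dimension $b$. We write $\delta_k(y;B)$ for the proportion of places above the primes $p\le B$ at which $y$ is congruent modulo $p^k$ to the Frobenius image of a point of $Y$ (Definition \ref{def:special}). For instance, a Frobenius-invariant point of $Y$ has this property. We call $y$ {\it atypical} if $n(y)>b$. All heights are absolute logarithmic Weil heights.

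\begin{thm}\label{main:1}
Let $b<n\le r$. There is a constant $C$, depending only on the system and on $Y$, with the following property. Let $h\ge1$ and $0<\e\le1$, put
$$M=(h^d\e^{-d-1})^{1/(n-b)},$$
and let $k\ge CM$. Let $\Sigma$ be a finite set of points $y=(\alpha,x)\in\E(\Qb)$ with $h(\alpha)\le h$ and $n(y)\ge n$. Then, for all sufficiently large $B$, the set
$$\{\alpha \mid y=(\alpha,x)\in\Sigma,\ \delta_k(y;B)\ge\e\}$$
lies on a hypersurface of degree at most $CM^r\max(1,M/h)$.
\end{thm}

The bound involves neither the degrees of the points nor the heights of the vectors $x$. When $d=1$, it bounds the number of points $\alpha$. The hypothesis $n>b$ is necessary: for the equation of $\log t$ with $Y$ the zero section, we have $n=b=1$, and every root of unity is a Frobenius-invariant point of height zero.

Here is the idea of the proof. We form a determinant from the Taylor coefficients, of order less than $T$, of polynomials of degree $m$ along the solutions through $\Sigma$. For a prime $p\ge T$, the solutions that come from $Y$ by Frobenius belong to a $p$-adic analytic family with $b$ parameters. Modulo $p^m$, this family has degree $O(mp)$ in the base and degree only $O(m)$ in the parameters. Since $n>b$, the determinant is divisible by a high power of $p$ (Lemma \ref{rank}). The product formula forces it to vanish, and a Wronskian then gives the hypersurface.

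Several ideas are borrowed. The determinant method is due to Bombieri and Pila \cite{BP}, and its $p$-adic form to Heath-Brown \cite{HB}. The use of all primes at once on formal solutions follows the algebraicity theorems of Chudnovsky and Chudnovsky \cite{CC} and Bost \cite{Bo}. Comparing a point with its Frobenius conjugate goes back to Raynaud \cite{Ra} and Buium \cite{Bu}. The zero estimate is a simple form of Shidlovsky's lemma (cf. \cite{An}).

Our second result concerns regulators. Let $X\to S$ be a smooth projective family of curves over a smooth, affine, geometrically connected curve over a number field, and let $\xi\in K_2(X)\otimes\Q$. We regard $S$ as a scheme over $\Q$, and define the height on $S$ by a non-constant function. For $s\in S(\Qb)$, let $\theta_p(s)$ be the proportion of the embeddings $\Q(s)\to\Qb_p$ under which $s$ becomes a $W$-point of good reduction with $r_{\rm syn}(\xi_s)=0$. Let $\underline\delta(s)$ and $\overline\delta(s)$ be the lower and upper limits of
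$$\frac1B\sum_{p\le B}\theta_p(s)\log p\qquad(B\to\infty).$$
If $s$ is rational, these are the lower and upper natural densities of the primes at which the regulator vanishes.

\begin{thm}\label{main:2}
Suppose that the $2$-form $d\log\xi$ on $X$ is not zero. There are constants $C$ and $\kappa$ such that the following hold for all $h\ge1$ and $0<\e\le1$.
\begin{enumerate}
\item At most $C(h/\e)^\kappa$ points $s\in S(\Qb)$ satisfy $h(s)\le h$ and $\underline\delta(s)>\e$.
\item If $h(s)\le h$ and $\overline\delta(s)>\e$, then $[\Q(s):\Q]\le C(h/\e)^\kappa$.
\end{enumerate}
For the Hesse cubic curves and $\xi=6\{x,y\}$, both bounds can be replaced by $Ch^2\e^{-6}$ with an absolute constant $C$.
\end{thm}

Thus every smooth Hesse cubic curve over $\Qb$ satisfies
\begin{equation}\label{individual}
\overline\delta(\alpha)\ll\frac{(1+h(\alpha))^{1/3}}{[\Q(\alpha):\Q]^{1/6}}.
\end{equation}
For example, $\overline\delta(2^{1/j})=O(j^{-1/6})$. Over $\Q$, all but $O(\log^2H)$ of the $\alpha$ with numerator and denominator at most $H$ satisfy $r_{\rm syn}(\xi_\alpha)\ne0$ for a set of primes of upper density at least $99/100$.

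Theorem \ref{main:2} falls short of the expected non-vanishing in two ways. It does not identify the exceptional fibers, so it does not settle any prescribed rational $\alpha$. Also, it concerns the whole vector $r_{\rm syn}(\xi_\alpha)$, and not the single coordinate given by Nemoto's hypergeometric function.

Our third result uses Theorem \ref{main:1} over a base of any dimension.

\begin{thm}\label{main:3}
Let $X\to S$ be a smooth projective family of relative dimension $2q$ over an open subset $S\subset\bA^d_\Q$. Suppose that the Zariski closure of the monodromy group on $V=H^{2q}_{\rm prim}$ contains the special orthogonal group, and that $\dim V/{\rm Fil}^q>d$. There are constants $C$ and $\kappa$ such that, for every $h\ge1$, the points of $S(\Qb)$ of height at most $h$ whose fiber has a non-zero algebraic class in $V$ lie on a hypersurface of degree at most $Ch^\kappa$.
\end{thm}

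The Zilber-Pink conjecture predicts one hypersurface for all $h$ (see \cite{BKU}). For a Lefschetz pencil of surfaces of degree at least $5$ in $\mathbb P^3$, the theorem says that $O(h^\kappa)$ members of height at most $h$ have Picard number greater than one.

Section \ref{sec:F} treats Frobenius structures uniformly in $p$, and Section \ref{sec:def} defines $\delta_k(y;B)$. Theorem \ref{main:1} is proved in Section \ref{sec:proof}. Sections \ref{sec:reg} and \ref{sec:cycles} contain the applications to regulators and to algebraic cycles.

\section{Differential systems with Frobenius structure}\label{sec:F}
\subsection{Notation}
Let $t=(t_1,\dots,t_d)$, let $\Delta\in\Z[t]$ be non-constant and squarefree, and put
$$A=\Z[1/N][t,\Delta^{-1}],\qquad S=\operatorname{Spec}A.$$
The even integer $N$ may be enlarged at any time. After a linear change of coordinates, we assume that each $t_i^{\deg\Delta}$ occurs in $\Delta$ with a coefficient in $\Z[1/N]^\times$. Put $d_0=1+\deg\Delta$ and
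$$A_D=\{f/\Delta^D\mid f\in\Z[1/N][t],\ \deg f\le d_0D\}\qquad(D\ge0).$$
These are increasing free modules of rank $O((D+1)^d)$, and $A_D$ contains the polynomials of degree at most $D$. We have $A_DA_{D'}\subset A_{D+D'}$ and $\partial_iA_D\subset A_{D+1}$, where $\partial_i=\partial/\partial t_i$.

We consider an integrable system
\begin{equation}\label{system}
\partial_iu=G_iu\quad(1\le i\le d),\qquad u={}^t(u_0,\dots,u_r),\quad G_i\in M_{r+1}(A),
\end{equation}
in which the top row of each $G_i$ is zero. Then $u_0$ is constant, and the solutions with $u_0=1$ are sections of $\E=S\times\bA^r$. Any linear system takes this form after adding a trivial summand.

Define $G^{(\mu)}$ by $\partial^\mu u=G^{(\mu)}u$. There is an integer $c\ge1$ such that $G^{(\mu)}$ has entries in $A_{c|\mu|}$ for all $\mu$. The parallel transport is
$$\Pi(t,a)=\sum_{\mu}\frac{G^{(\mu)}(a)}{\mu!}(t-a)^\mu .$$
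For $p\nmid N$, it converges $p$-adically at integral points that are congruent modulo $p$, and it satisfies $\Pi(a'',a')\Pi(a',a)=\Pi(a'',a)$ there. We write $\widehat A_p$ for the $p$-adic completion of $A$, and $t^p$ for $(t_1^p,\dots,t_d^p)$.

\begin{dfn}\label{def:F}
A {\it uniform Frobenius structure} on \eqref{system} consists of matrices $\Phi_p\in GL_{r+1}(\widehat A_p[1/p])$ for $p\nmid N$, satisfying the following conditions for some integers $w$ and $c$ independent of $p$.
\begin{enumerate}
\item[(F1)] $\Pi(t,a)\Phi_p(a)=\Phi_p(t)\Pi(t^p,a^p)$.
\item[(F2)] $p^w\Phi_p$ and $p^w\Phi_p^{-1}$ have entries in $\widehat A_p$.
\item[(F3)] For every $k\ge1$, $p^w\Phi_p$ is congruent modulo $p^k$ to a matrix with entries in $A_{ckp}$.
\end{enumerate}
\end{dfn}

Condition (F1) says that $\Phi_p$ is horizontal. We use the same constant $c$ in (F3) and for the $G^{(\mu)}$.

\subsection{Degrees of Frobenius matrices}
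We recall the theorem of Kedlaya and Tuitman in a weakened form. Valuations of functions refer to the Gauss norm.

\begin{thm}[{\cite[Theorem 2.1]{KT}}]\label{KT}
Let $Z$ be a non-empty finite set of points of $\mathbb P^1$, rational over a finite unramified extension of $\Q_p$, with distinct reductions. Consider a connection on $\mathbb P^1\setminus Z$ with an overconvergent Frobenius structure for the lift $t\mapsto t^p$, and let $z\in Z$. Suppose that in some basis the connection matrix is integral and has at most a simple pole at $z$, with exponents in $\Q\cap\Z_p$. Suppose also that the Frobenius matrix $\Phi$ and its inverse have valuation at least $-w$. Then, for $k\ge1$, the reduction of $p^w\Phi$ modulo $p^k$ has a pole of order at most $c'kp$ at $z$, where $c'$ depends only on $w$ and on the exponents.
\end{thm}

\begin{prop}\label{uniform}
Suppose that each ordinary system $\partial_iu=G_iu$, over the field generated by the remaining variables, has regular singularities with rational exponents. If the $\Phi_p$ are overconvergent and satisfy {\rm(F1)} and {\rm(F2)}, then they satisfy {\rm(F3)} after enlarging $N$.
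\end{prop}

\begin{proof}
Put $t'=(t_2,\dots,t_d)$. For each root $z$ of $\Delta$ in $\overline{\Q(t')}$, and for $z=\infty$, choose a change of basis $H_z$ over $\overline{\Q(t')}(t_1)$ after which the pole at $z$ is at most simple. Let $Z$ consist of these points and the poles of all $H_z^{\pm1}$. These data are independent of $p$.

Let $p$ be large, and specialize $t'$ to a Teichm\"uller point $\tau$ whose reduction lies in a suitable dense open subset of $\bA^{d-1}_{\mathbb F_p}$. Then the points of $Z$ are unramified with distinct reductions, and the $H_z^{\pm1}$ are integral. The line $t'=\tau$ is stable under the Frobenius lift. Let $F$ be the Frobenius of $W$. Theorem \ref{KT} applies at $z$ to the matrix
$$H_z(t_1)^{-1}\,\Phi_p(t_1,\tau)\,H_z^F(t_1^p).$$
For an integral point $z$ we have $t_1^p-F(z)\equiv(t_1-z)^p\pmod p$. By the geometric series, $(t_1^p-F(z))^{-1}$ has a pole of order at most $kp$ modulo $p^k$. Hence $H_z^F(t_1^p)^{-1}$ has poles of order $O(kp)$ modulo $p^k$, including at infinity. It follows that all poles of $p^w\Phi_p(t_1,\tau)$ modulo $p^k$ have order at most an integer $D=O(kp)$, uniformly in $p$ and $\tau$.

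A polynomial over $\Z/p^k$ that vanishes at all these $\tau$ is zero. Division by powers of $\Delta$ in the variable $t_1$ therefore shows that $\Delta^Dp^w\Phi_p$ is a polynomial modulo $p^k$, of degree at most $d_0D$ in $t_1$. The same argument applies to each variable.
\end{proof}

The next bound for denominators is standard (cf. \cite{An}).

\begin{lem}\label{denominator}
Assume {\rm(F1)} and {\rm(F2)}. If $p\nmid N$ and $|\mu|<p^j$, then $p^{2wj}G^{(\mu)}/\mu!$ has entries in $\widehat A_p$.
\end{lem}

\begin{proof}
Put $\Psi(t)=\Phi_p(t)\Phi_p(t^p)\cdots\Phi_p(t^{p^{j-1}})$. By (F1),
$$\Pi(t,a)=\Psi(t)\,\Pi(t^{p^j},a^{p^j})\,\Psi(a)^{-1}.$$
Modulo terms of order $p^j$ in $t-a$, the differences $t_i^{p^j}-a_i^{p^j}$ are divisible by $p$, so the middle factor is integral. Each outer factor has denominator at most $p^{wj}$.
\end{proof}

\section{Definition of $\delta_k(y;B)$}\label{sec:def}
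Fix a system with a uniform Frobenius structure. For a point $y=(\alpha,x)$ of $\E$, put
$$u(y)={}^t(1,x),\qquad u_y(t)=\Pi(t,\alpha)u(y).$$
Thus $u_y$ is the formal solution through $y$. For a polynomial $Q(t,x)$, let $Q_y$ be the power series in $t-\alpha$ obtained by substituting the last $r$ coordinates of $u_y(t)$ for $x$. If $y$ is algebraic, then $n(y)$ is the transcendence degree of these coordinates over $\Qb(t)$.

For $\alpha,\beta\in S(W)$ with $\beta\equiv\alpha^p\pmod p$, put
$$\varphi_{\alpha,\beta}=\Phi_p(\alpha)\Pi(\alpha^p,\beta).$$
The crystalline Frobenius of the fiber at $\alpha$ is $v\mapsto\varphi_{\alpha,F(\alpha)}F(v)$. We replace $Y$ by its closure in $\E$, which is flat over $\Z$.

\begin{dfn}\label{def:special}
A point $y=(\alpha,x)\in\E(W)$ is {\it $k$-special} if there is $z=(\beta,x')\in Y(W)$ such that $\beta\equiv\alpha^p\pmod p$ and
$$u(y)-\varphi_{\alpha,\beta}\,u(z)\in p^kW^{r+1}.$$
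For $y\in\E(\Qb)$, let $\theta_{p,k}(y)$ be the proportion of the embeddings $\Q(y)\to\Qb_p$ that send $y$ to a $k$-special point of $\E(W)$. It is zero for $p\mid N$. We put
$$\delta_k(y;B)=\frac1B\sum_{p\le B}\theta_{p,k}(y)\log p .$$
\end{dfn}

If $y\in Y(W)$ and $u(y)$ is fixed by the crystalline Frobenius, then $y$ is $k$-special for every $k$, with $z=F(y)$.

\section{Proof of Theorem \ref{main:1}}\label{sec:proof}
\subsection{Preliminary lemmas}
Let $\Sigma$ be as in Theorem \ref{main:1}. Let $\K$ be a Galois number field over which all its points are defined, and put $\Gamma=\operatorname{Gal}(\K/\Q)$. For each place $v$ of $\Q$, fix an embedding of $\K$ into $\Qb_v$.

Choose linear forms $\ell_1,\dots,\ell_n\in\Z[x]$ such that $(\ell_1)_y,\dots,(\ell_n)_y$ are algebraically independent over $\Qb(t)$ for every $y\in\Sigma$. This is possible because, by the Jacobian criterion, each $y$ imposes a non-empty Zariski open condition on their coefficients.

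Let $L,m,T$ be positive integers with $T\le L$, and let $\mathscr P$ be the set of polynomials
$$t^\lambda\ell_1^{\nu_1}\cdots\ell_n^{\nu_n}\qquad(|\lambda|\le L,\ |\nu|\le m).$$
Its cardinality is $\mathcal N=\binom{L+d}{d}\binom{m+n}{n}$. For $|\mu|<T$, let $\mathbf c(y,\mu)$ be the column vector, indexed by $P\in\mathscr P$, of the coefficients of $(t-\alpha)^\mu$ in $P_y$. If $y\in\E(W)$ and $p\ge T$, then $\mathbf c(y,\mu)$ has entries in $W$.

The constants $C_1,C_2,C_3\ge1$ below depend only on the system and on $Y$. The following lemma is the main step.

\begin{lem}\label{rank}
Put $k_0=(w+1)m$. Let $p\nmid N$ satisfy $p\ge T$ and $p>k_0$. Let $\Lambda$ be the determinant of $\mathcal N$ columns $\mathbf c(y,\mu)$ with $y\in\E(W)$ and $|\mu|<T$. If $J$ of these columns belong to $k_0$-special points, then
$$\operatorname{ord}_p\Lambda\ge m\left(J-C_1(L+mp)^dm^b\right).$$
\end{lem}

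\begin{proof}
Let $y$ be $k_0$-special, with $z=(\beta,x')$ as in Definition \ref{def:special}. Put
$$\mathscr J=W[t]/(t_1-\alpha_1,\dots,t_d-\alpha_d)^T.$$
Since $T\le p$, the matrix $\Pi(t,\alpha)$ has entries in $\mathscr J$, and $t_i^p-\beta_i\in p\mathscr J$. By (F1),
$$u_y(t)\equiv\Pi(t,\alpha)\varphi_{\alpha,\beta}u(z)=\Phi_p(t)\Pi(t^p,\beta)u(z)\pmod{p^{k_0}\mathscr J}.$$
By (F3), we can write $p^w\Phi_p=\sum_{j\ge0}p^j\Psi_j$, where $\Psi_j$ has entries in $A_{c(j+1)p}$. Since $k_0<p$, the number $p^{|\mu|}/\mu!$ is divisible by $p^{k_0}$ whenever $|\mu|\ge k_0$. Hence
\begin{equation}\label{expansion}
p^wu_y(t)\equiv\sum_{j+|\mu|<k_0}p^j\Psi_j(t)\,G^{(\mu)}(\beta)\frac{(t^p-\beta)^\mu}{\mu!}\,u(z)\pmod{p^{k_0}\mathscr J}.
\end{equation}

Let $\mathscr O(Y)_D$ be the image in $\mathscr O(Y)$ of the polynomials of degree at most $D$ in $x$ with coefficients in $A_D$. It is torsion-free of rank $O((D+1)^b)$. Call $i=j+|\mu|$ the weight of a term in \eqref{expansion}. A term of weight $i$ is divisible by $p^i$ in $\mathscr J$. As a function of $(t,z)$, its coordinates belong to
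$$A_{c(i+1)p}\otimes\mathscr O(Y)_{(c+1)(i+1)}\otimes\Z_{(p)}.$$

Make each $P\in\mathscr P$ homogeneous of degree $m$ in $u$ by using $u_0=1$. Substitute \eqref{expansion}, expand, and discard the products of total weight at least $k_0$, which vanish modulo $p^{k_0}\mathscr J$. In each remaining product, the sum of the $m$ numbers $i+1$ is at most $(w+2)m$. With $D=(c+1)(w+2)m$, we obtain an element
$$\widetilde P\in\mathscr R:=A_{L+Dp}\otimes\mathscr O(Y)_D\otimes\Z_{(p)},$$
{\it independent of $y$}, such that $p^{wm}P_y\equiv\widetilde P(t,z)\pmod{p^{k_0}\mathscr J}$. The module $\mathscr R$ is free of rank $\rho\le C_1(L+mp)^dm^b$.

Evaluating at $z$ and taking a Taylor coefficient at $\alpha$ is a linear map $\mathscr R\to W$. So if $\mathbf M$ is the matrix of the $J$ special columns, then
$$p^{wm}\mathbf M\equiv\mathbf U\mathbf V\pmod{p^{k_0}}$$
for matrices $\mathbf U$ and $\mathbf V$ over $W$ of sizes $\mathcal N\times\rho$ and $\rho\times J$. Choose $\mathbf Q\in GL_J(W)$ such that $\mathbf V\mathbf Q$ has at least $J-\rho$ zero columns. The corresponding columns of $\mathbf M\mathbf Q$ are divisible by $p^{k_0-wm}=p^m$. All other columns of the determinant are integral, and the lemma follows.
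\end{proof}

For a place $v$ of $\Q$ and $y\in\E(\K)$, let $H_v(y)$ be the maximum of $1$ and the $v$-adic absolute values of the entries of all $\mathbf c(y,\mu)$ with $|\mu|<T$.

\begin{lem}\label{size}
For $y\in\Sigma$, we have
$$\frac1{|\Gamma|}\sum_{\tau\in\Gamma}\Bigl(\log H_\infty(\tau y)+\sum_{p<T}\log H_p(\tau y)\Bigr)\le C_2(hL+mT)+O(1),$$
where the term $O(1)$ may depend on $\Sigma$, the $\ell_i$ and $m$, but not on $L$ or $T$.
\end{lem}

\begin{proof}
Let $y=(\alpha,x)$ be any conjugate of a point of $\Sigma$, and put
$$\gamma_v=\max(1,|\alpha|_v)^{d_0}\max(1,|\Delta(\alpha)|_v^{-1}).$$
The average over $\Gamma$ of $\sum_v\log\gamma_v$ is $d_0h(\alpha)+h(\Delta(\alpha))=O(h)$. In this proof, $c'$ denotes constants depending only on the system.

Let $p\nmid N$ and $p<T$, and put $j=\lceil\log T/\log p\rceil$. Lemma \ref{denominator} gives $|G^{(\mu)}(\alpha)/\mu!|_p\le p^{2wj}\gamma_p^{c|\mu|}$ for $|\mu|<T$. Therefore
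$$H_p(y)\le\max(1,|x|_p)^m\,p^{2wjm}\,\gamma_p^{L+cT}.$$
Since $p^j\le T^2$, Chebyshev's estimate gives $\sum_{p<T}2wjm\log p\le c'mT$.

If $p\mid N$, the recursion defining $G^{(\mu)}$ and the bound $|\mu!|_p^{-1}\le p^{|\mu|}$ give the same estimate with $p^{c'T}$ in place of $p^{2wjm}$.

Finally, let $v=\infty$. For a suitable $c'$, consider the polydisc of radius $\varrho=(c'\gamma_\infty^{c'})^{-1}\le1$ about $\alpha$. On it, $|\Delta(t)|\ge|\Delta(\alpha)|/2$ and $\sum_i\|G_i(t)\|\le\varrho^{-1}$, so $\|\Pi(t,\alpha)\|\le3$. Cauchy's inequality gives
$$\log H_\infty(y)\le L\log(2\gamma_\infty)+T\log\varrho^{-1}+O(1).$$
We add these estimates and use $T\le L$.
\end{proof}

\begin{lem}\label{zero}
Put $R=\binom{m+r}{r}$, and suppose $T>R$. Let $Q\in\K[t,x]$ have degree at most $L$ in $t$ and at most $m$ in $x$. Let $\Sigma'\subset\E(\K)$ be a non-empty set such that, for each $y=(\alpha,x)\in\Sigma'$, the series $Q_y$ is non-zero and has order at least $T$. Then there is a non-zero polynomial in $\K[t]$ of degree at most $d_0R(L+cR)$ with multiplicity at least $T-R$ at each of these points $\alpha$.
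\end{lem}

\begin{proof}
The commuting derivations
$$\mathscr D_i=\partial_i+\sum_{j=1}^r\bigl(G_i\,{}^t(1,x)\bigr)_j\frac{\partial}{\partial x_j}$$
preserve the $R$-dimensional $\K(t)$-space of polynomials of degree at most $m$ in $x$. Let $s\le R$ be the dimension of the span of all $\mathscr D^\mu Q$. The spans of the derivatives of order at most $0,1,2,\dots$ increase strictly until they stabilize. Hence there is a basis $Q_j=\mathscr D^{\mu_j}Q$ $(1\le j\le s)$ with $|\mu_j|<R$. The coefficients of the $Q_j$ lie in $A_{L+cR}\otimes\K$. Let $\mathscr W$ be a non-zero $s\times s$ minor of their matrix. Its numerator has degree at most $d_0R(L+cR)$, so it suffices to show that $\mathscr W$ has order at least $T-R$ at $\alpha$.

Make the invertible substitution ${}^t(1,x)=\Pi(t,\alpha)\,{}^t(1,v)$ over $\K[[t-\alpha]]$, with new variables $v$. It turns $\mathscr D_i$ into $\partial_i$. Write
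$$Q=\sum_{i=1}^{s'}f_i(t)q_i(v),$$
where the $f_i\in\K[[t-\alpha]]$ are linearly independent over $\K$, and so are the $q_i\in\K[v]$. The vectors $(\partial^\mu f_i(\alpha))_i$ span $\K^{s'}$, hence $s'=s$. The series $Q_y$ is obtained by giving $v$ a constant value. It is therefore a non-zero linear combination of the $f_i$, and we may assume that $f_1=Q_y$. Now
$$Q_1\wedge\dots\wedge Q_s=\det(\partial^{\mu_j}f_i)\;q_1\wedge\dots\wedge q_s .$$
The row belonging to $f_1$ has order at least $T-R$. Thus every coordinate of this exterior product has order at least $T-R$. In particular, so does $\mathscr W$.
\end{proof}

We also use the following inequality of Waldschmidt and Skoda. It is trivial for $d=1$.

\begin{lem}[{\cite{Wa,Sk}}]\label{WS}
If a non-zero polynomial of degree $D$ has multiplicity at least $T$ at every point of a finite subset of $\C^d$, then this subset lies on a hypersurface of degree at most $dD/T$.
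\end{lem}

\subsection{Proof of Theorem \ref{main:1}}
Put
$$m=\lceil C_3M\rceil,\qquad L=\Bigl\lfloor\frac{\e mB}{8C_2h}\Bigr\rfloor,\qquad T=\min\Bigl(L,\Bigl\lfloor\frac{\e B}{8C_2}\Bigr\rfloor\Bigr),$$
where $C_3$ is chosen below. We take $C$ so large that $k\ge(w+1)m$. As $B\to\infty$, the integer $m$ stays fixed, both $L$ and $T$ tend to infinity, and $L/T\to\max(1,m/h)$.

Put $\rho=C_1(L+mB)^dm^b$. For large $B$ we have $L+mB\le17C_2hL/\e$. Since $\mathcal N\ge L^dm^n/(d!\,n!)$, a suitable choice of $C_3$ gives
\begin{equation}\label{rho}
\frac{\rho}{\mathcal N}\le C_1\,d!\,n!\Bigl(\frac{17C_2h}{\e}\Bigr)^dm^{b-n}\le\frac\e8 .
\end{equation}

Let $\Sigma'=\{y\in\Sigma\mid\delta_k(y;B)\ge\e\}$, which we may assume to be non-empty. We claim that, for large $B$, the columns $\mathbf c(y,\mu)$ with $y\in\Sigma'$ and $|\mu|<T$ do not span $\K^{\mathcal N}$.

Suppose that they do, and choose $\mathcal N$ columns $\mathbf c(y_i,\mu_i)$ with determinant $\Lambda\in\K^\times$. For $\tau\in\Gamma$, the number $\tau\Lambda$ is the determinant of the columns $\mathbf c(\tau y_i,\mu_i)$. Put
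$$\lambda_v=\frac1{|\Gamma|}\sum_{\tau\in\Gamma}\log|\tau\Lambda|_v .$$
The product formula says that $\sum_v\lambda_v=0$.

For large $B$, all conjugates of the points of $\Sigma$ lie in $\E(W)$ for every prime $p\ge T$. Hence $\lambda_p\le0$ for $p>B$. For $T\le p\le B$, Lemma \ref{rank}, averaged over $\Gamma$, gives
$$\lambda_p\le-m\Bigl(\sum_{i=1}^{\mathcal N}\theta_{p,k}(y_i)-\rho\Bigr)\log p .$$
We use $\sum_{p\le z}\log p\le2z$, the inequality $T\le\e B/8$, and \eqref{rho}. This gives
$$\sum_{T\le p\le B}\lambda_p\le-m\bigl(\mathcal N(\e B-2T)-2\rho B\bigr)\le-\tfrac12\e mB\mathcal N .$$
On the other hand, expanding the determinant and applying Lemma \ref{size} to each column, we obtain
$$\lambda_\infty+\sum_{p<T}\lambda_p\le\mathcal N\bigl(C_2(hL+mT)+\log\mathcal N+O(1)\bigr)\le\mathcal N\bigl(\tfrac14\e mB+O(\log B)\bigr).$$
For large $B$, these estimates contradict the product formula. This proves the claim.

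There is therefore a non-trivial $\K$-linear combination $Q$ of the elements of $\mathscr P$ such that $Q_y$ has order at least $T$ for all $y\in\Sigma'$. By the choice of the $\ell_i$, no $Q_y$ is zero. Lemmas \ref{zero} and \ref{WS} show that the image of $\Sigma'$ in $S$ lies on a hypersurface of degree at most
$$\frac{dd_0R(L+cR)}{T-R}\le2dd_0(m+1)^r\max(1,m/h)$$
for large $B$. Since $m\le2C_3M$, this is the required bound. \qed

\section{Syntomic regulators of the Hesse cubic curves and other families}\label{sec:reg}
\subsection{The extension attached to a symbol}
Let $X\to S$ and $\xi$ be as in Theorem \ref{main:2}. Removing finitely many points from $S$ only changes the constants. After doing so and multiplying $\xi$ by an integer, we may assume that $\xi$ is a sum of symbols of units on $X\setminus D$, where $D$ is finite \'etale over $S$. Choose a smooth compactification over the completion of $S$ in which $D$ and the boundary fibers form a simple normal crossing divisor. These data spread out over $\Z[1/N]$, and we invert the multiplicities of the boundary fibers.

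Put $\mathscr V=H^1_{\rm dR}(X/S)$. Define a connection $\mathscr M=\mathscr O_Se_\xi\oplus\mathscr V$ that extends the Gauss-Manin connection by
$$\nabla e_\xi=-d\log\xi\in\Omega^1_S\otimes\mathscr V .$$
We use the following result of Asakura and Miyatani, in the way it is used in \cite[Section 6.4]{N}.

\begin{thm}[{\cite[Proposition 4.3 and Theorem 4.4]{AM}}]\label{AM}
For all large $p$, the connection $\mathscr M$ underlies an extension of overconvergent $F$-isocrystals
$$0\to H^1(X/S)(2)\to\mathscr M\to\mathscr O\to0 .$$
For $s\in S(W)$, let $\varphi_s$ be the Frobenius of the fiber $\mathscr M_s$. Then, up to sign,
$$r_{\rm syn}(\xi_s)=e_\xi(s)-\varphi_s(e_\xi(s)).$$
\end{thm}

In \cite{AM}, $\varphi_s$ is computed from a Frobenius lift that fixes $s$. The $F$-isocrystal is independent of the lift, so $\varphi_s$ is also given by the formula in Section \ref{sec:def}.

Let $t$ be the non-constant function defining the height. After shrinking, $t$ makes $S$ a finite \'etale cover of an open subset $S_0$ of $\bA^1_{\Z[1/N]}$, and $t_*\mathscr M$ is free.

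\begin{lem}\label{reg:F}
The Frobenius structures on $t_*\mathscr M$ are uniform.
\end{lem}

\begin{proof}
The lift $t\mapsto t^p$ extends uniquely to the weak completion of $S$. Let $\phi$ be the Frobenius of $H^1(X/S)$, and put $\eta=(1-\Phi_p)e_\xi$. On $\mathscr M$ we have
$$\Phi_p=\begin{pmatrix}1&0\\-\eta&p^{-2}\phi\end{pmatrix}.$$
Both $\phi$ and $p\phi^{-1}$ are integral. At a point $s\in S(W)$ fixed by the lift, $\eta(s)=\pm r_{\rm syn}(\xi_s)$. This is integral for large $p$, because the syntomic symbol map takes values in
$$H^2_{\rm syn}((X_s,D_s),\Z_p(2))\simeq H^1_{\rm dR}((X_s,D_s)/W)$$
(see \cite{AM}), in which $H^1_{\rm dR}(X_s/W)$ is saturated. Every residue disc contains such a point, so $\eta$ is integral. This proves (F2).

The connection $\mathscr V$ has regular singularities with rational exponents \cite{Katz}. These properties pass to extensions and to finite direct images. Proposition \ref{uniform} now gives (F3).
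\end{proof}

\begin{lem}\label{reg:n}
For every $s\in S(\Qb)$, the horizontal section of $\mathscr M$ through $e_\xi(s)$ has transcendence degree at least $2$ over $\Qb(t)$.
\end{lem}

\begin{proof}
We work on the complex curve containing $s$. Let $V$ be the local system of $\mathscr V$, and let $G$ be the Zariski closure of the monodromy group of $\mathscr M$. By regularity, $G$ is the differential Galois group, and the transcendence degree in question is $\dim G\cdot e_\xi(s)$. The kernel $U$ of $G\to GL(V_s)$ acts on $e_\xi(s)+V_s$ by translations, and defines a local subsystem of $V$. It suffices to prove that $\dim U\ge2$.

The group $G/U$ is reductive \cite[4.2.6]{De}. Hence $\mathscr M/U$ splits, and the class of $\mathscr M$ in $H^1(S,V)\subset H^2(X,\C)$ comes from $H^1(S,U)$. Up to sign, this is the class of $d\log\xi$.

Suppose that $\dim U\le1$. By \cite[4.2.8]{De}, $U$ becomes constant on a finite \'etale cover of $S$, to which we pass. By \cite[4.1.1]{De}, its sections then come from $H^1(\overline X,\C)$, for a smooth compactification $\overline X$ of $X$. Thus the class of $d\log\xi$ lies in the image of $H^1(S)\otimes H^1(\overline X)$, and so has weight at most $3$.

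This class lies in ${\rm Fil}^2$. It is also real, because up to sign it is the Chern class of $\xi$ in $H^2(X,\Q(2))$. A real class in ${\rm Fil}^2$ of weight at most $3$ is zero. But a non-zero form with logarithmic poles has a non-zero class \cite[3.2.13]{De}. This contradicts $d\log\xi\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{main:2}}
We apply Theorem \ref{main:1} to $\mathscr O\oplus t_*\mathscr M$ on $S_0$. The fiber of $t_*\mathscr M$ at $t(s)$ is the direct sum of the $\mathscr M_{s'}$ with $t(s')=t(s)$. Let $y_s\in\E$ be given by $e_\xi(s)$ in the summand $\mathscr M_s$ and by $0$ in the others. Let $Y$ be the image of $s\mapsto y_s$. Then $d=b=1$, and $n(y_s)\ge2$ by Lemma \ref{reg:n}. By Theorem \ref{AM}, we have $\theta_p(s)\le\theta_{p,k}(y_s)$ for all $k$ and all large $p$.

Consequently, for each finite set of points of height at most $h$ and all large $B$, at most $C(h/\e)^\kappa$ of them satisfy
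$$\frac1B\sum_{p\le B}\theta_p(s)\log p\ge\e .$$
Applying this to finite sets of points with $\underline\delta(s)>\e$ gives (1). The conjugates of a point have the same height and the same $\theta_p$. Applying the bound to one Galois orbit, along a suitable sequence of values of $B$, gives (2).

For the Hesse cubic curves, $S=S_0=\bA^1\setminus\mu_3$. The form $d\log\xi=6\,d\log x\wedge d\log y$ is non-zero, since $x$ and $y$ are algebraically independent on the total space. The coefficient of $e_\xi$ in a horizontal section is constant. So $\mathscr M$ already has the form \eqref{system} with $r=2$, and no summand has to be added. Here $Y$ is the zero section, $n=2$ and $M=h\e^{-2}$. The bound of Theorem \ref{main:1} becomes
$$CM^2\max(1,M/h)=Ch^2\e^{-6}.$$
This proves the theorem, and \eqref{individual} follows from (2). \qed

\begin{rmk}
The proof uses only a congruence. For the Hesse cubic curves, Theorem \ref{main:2} remains true if the condition $r_{\rm syn}(\xi_\alpha)=0$ in the definition of $\theta_p$ is replaced by $r_{\rm syn}(\xi_\alpha)\in p^kH^1_{\rm dR}(X_\alpha/W)$, where $k=\lceil Ch\e^{-2}\rceil$.
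\end{rmk}

\section{Fibers with extra algebraic cycles}\label{sec:cycles}
\begin{proof}[Proof of Theorem \ref{main:3}]
We may shrink $S$, since a fixed hypersurface can be added at the end. Let $\mathscr V=H^{2q}_{\rm dR}(X/S)_{\rm prim}(q)$, which we assume to be free of rank $r$, and let $\langle\ ,\ \rangle$ be the cup-product pairing. For large $p$, the connection $\mathscr V$ has an overconvergent Frobenius structure \cite[Th\'eor\`eme 5]{Ber}. It satisfies (F2) with $w=q$, by integral crystalline cohomology and Poincar\'e duality. By \cite{Katz} and Proposition \ref{uniform}, it is uniform.

Apply Theorem \ref{main:1} to $\mathscr O\oplus\mathscr V$ and
$$Y=\{(\alpha,x)\mid x\in{\rm Fil}^0\mathscr V_\alpha,\ \langle x,x\rangle=1\}.$$
The hypothesis on the Hodge filtration gives
$$b\le d+\operatorname{rank}{\rm Fil}^0\mathscr V-1<r-1 .$$
The special orthogonal group acts transitively on the quadric $\langle x,x\rangle=1$, so $n(y)=r-1$ for every $y\in Y(\Qb)$.

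Let $Z$ be an algebraic cycle on $X_\alpha$ whose class is primitive and non-zero. By the Hodge-Riemann relations, $\langle Z,Z\rangle\in\Q^\times$. Put
$$y=\bigl(\alpha,\ \langle Z,Z\rangle^{-1/2}[Z]\bigr)\in Y(\Qb).$$
For all large $p$, every conjugate of $[Z]$ is fixed by the crystalline Frobenius (see \cite{Og}), while $F$ changes the square root by at most a sign. Since $Y$ is stable under $x\mapsto-x$, we have $\theta_{p,k}(y)=1$ for all $k$ and all large $p$.

Theorem \ref{main:1} with $\e=1/2$ shows that every finite set of such $\alpha$ with $h(\alpha)\le h$ lies on a hypersurface of degree at most $Ch^\kappa$. The polynomials of degree at most $Ch^\kappa$ form a finite-dimensional space, so one hypersurface contains all these points.
\end{proof}

\end{document}
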